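\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PM}{\mathcal{M}_1}
\newcommand{\zj}{\emptyset'}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\CP}[1]{\Pr[#1 \mid \rv X=\cdot\,]}
\newcommand{\CE}[1]{\Ex[#1 \mid \rv X=\cdot\,]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{On the Computability of Conditioning on Noisy Observations}
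\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ackerman, Freer, and Roy constructed a computable joint distribution whose conditional distribution is continuous on a measure one set but computable on no such set. They also showed that this cannot happen when the observation is perturbed by independent noise with a bounded computable density. We determine exactly which noise removes the obstruction. Their noncomputability theorem, which is the case of zero noise, holds under a computable additive noise in $\R^d$ if and only if the noise lacks a bounded, almost everywhere computable density. Unless the noise is constant, the failure already occurs for the posterior of the quantity being measured. When the noise lacks a bounded, almost everywhere continuous density, as the square of a Gaussian does, the conditional distribution can be made everywhere continuous while encoding the halting problem. We also identify the threshold for $L^1$-computability. Finally, we show that an arbitrary observation mechanism admits a single conditioning algorithm for all models precisely when an effective form of Bayes' rule applies.
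\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bayesian inference proceeds by conditioning a model on observed data, and no algorithm can do this for every computable model. Ackerman, Freer, and Roy \cite[Thm.~7.6]{AFR} exhibited computable random variables whose conditional distribution map is \emph{almost continuous} but not \emph{almost computable}: it is continuous on a measure one set, but not computable on any measure one set. The continuity is the point of their theorem, since a discontinuous map is noncomputable for trivial reasons.

Their observation is exact, whereas measurements are usually noisy. We ask for which noise their theorem remains true, and we answer this question completely for independent additive noise in $\R^d$. We first describe the question, then discuss related work, and close the introduction by summarizing our results.

\subsection{Noisy Observations}

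Suppose that a model produces a pair $(\rv U,\rv V)$ and that we observe $\rv X=\rv U+\rv E$, where the noise $\rv E$ is independent of the pair. Two cases are settled in \cite{AFR}. When $\rv E=0$, the conditional distribution of $\rv V$ given $\rv X$ can be noncomputable, even if it is everywhere continuous \cite[\S8]{AFR}. When $\rv E$ has a bounded computable density, Bayes' rule computes it \cite[Cor.~9.7]{AFR}. Between these cases lie discrete noise, singular noise, unbounded densities, and bounded densities that are discontinuous or noncomputable.

The known counterexamples hide a halting time $t$ in a bounded oscillation at scale $2^{-t}$. Every absolutely continuous noise averages such oscillations away as $t\to\infty$. We therefore need perturbations that are adapted to the noise. They must remain visible near every point after convolution, and yet be controlled well enough that infinitely many of them have a continuous sum.

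\subsection{Other Related Work}

\subsubsection{Exact Observations}
Ackerman, Freer, and Roy \cite{AFRdis} later showed that disintegration, on measures with a unique continuous disintegration, is strongly Weihrauch equivalent to the limit operator. Hoyrup, Rojas, and Weihrauch \cite{HRW} had classified the Radon--Nikodym operator. Bauwens \cite{Bauwens} simplified the construction of \cite{AFR} and arranged that every single value of a continuous conditional distribution computes the halting set. Further examples, motivated by algorithmic randomness, appear in \cite{BST,Takahashi}. In all of these the joint distribution may be chosen freely. We borrow from \cite{AFR} the encoding of halting times as scales and their recovery one at a time from a weighted sum. We borrow from \cite{Bauwens} the comparison with a known mixture component and the use of several phases of one oscillation.

\subsubsection{Sufficient Conditions}
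Freer, Roy, and Tenenbaum \cite{FRT} discuss computable conditioning under uniform noise. Basu, Jammalamadaka, and Liu \cite{BJL} give conditions under which a posterior depends continuously on the prior, while Owhadi, Scovel, and Sullivan \cite{OSS} show how severely small perturbations of a model can affect it. We know of no earlier necessary and sufficient condition for noise to make conditioning computable.

\subsubsection{Unbounded Operators}
The principle that a discontinuous operator tends to take some computable input to a noncomputable output underlies Myhill's noncomputable derivative \cite{Myhill} and the First Main Theorem of Pour-El and Richards \cite{PER}. That theorem concerns closed linear operators between Banach spaces, and does not apply directly to almost computability.

\subsection{Summary of Results}

Our central result, Theorem~\ref{main}, concerns an arbitrary computable noise $\rv E$ in $\R^d$. If $\rv E$ has a bounded density that is computable outside a Lebesgue null set, then every computable model has an almost computable conditional distribution map. For \emph{every} other $\rv E$, there is a computable model, with $\rv V$ a single bit, for which $\CP{\rv V}$ is almost continuous but not almost computable. Unless $\rv E$ is constant, the same is true of $\CP{\rv U}$. The case $\rv E=0$ gives \cite[Thm.~7.6]{AFR}.

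Most of the work concerns \emph{rough} noise, i.e., noise with no bounded almost continuous density. Examples include a coin flip, the Cantor distribution, and the square of a Gaussian. For rough noise, Theorem~\ref{roughthm} provides an everywhere continuous conditional distribution that cannot be almost computed without the halting set. If the characteristic function of the noise does not vanish at infinity, then each individual value can be made to compute the halting set (Proposition~\ref{pointwise}).

These two strengthenings do not extend to the whole range of Theorem~\ref{main}. Corollary~\ref{oracles} determines, for each noise, exactly which oracles suffice for conditioning, and every c.e.\ degree occurs as the least one. Proposition~\ref{sharp} shows that ``almost continuous'' cannot be replaced by ``everywhere continuous''.

In Section~\ref{positive} we allow an arbitrary computable channel in place of additive noise. Theorem~\ref{converse} shows that one algorithm conditions all models if and only if the channel has a bounded likelihood that is almost computable in a suitable sense. For additive noise, the absence of such an algorithm is always witnessed by one computable model; for general channels it need not be (Proposition~\ref{channelex}). Finally, Theorem~\ref{L1} shows that additive noise makes conditioning $L^1$-computable if and only if it has an $L^1$-computable density.

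\section{Computable Probability Theory}

\subsection{Functions, Measures, and Kernels}

We work in the framework of \cite[\S2]{AFR}, and all spaces are computable Polish spaces. The space $\PM(S)$ of Borel probability measures on $S$ carries the Prokhorov metric $\delta_P$, which is bounded by the total variation distance. All of our statements depend only on distributions. We call a random variable \defn{computable} when its distribution is; such distributions are exactly those of the $\Pr$-almost computable random variables of \cite{AFR}.

\begin{definition}[Almost computable function]
A function is \defn{computable on} a set $D$ when the preimages of the ideal balls agree on $D$ with a uniformly c.e.\ sequence of open sets. It is \defn{$\mu$-almost computable} when it is computable on a set with $\mu$-null complement, and \defn{$\mu$-almost continuous} when its restriction to such a set is continuous. Relativizing to an oracle $A\subseteq\N$ gives the \defn{$\mu$-almost $A$-computable} functions.
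\end{definition}

These properties are unaffected by changes on a null set. The following two facts relativize to any oracle.

\begin{lemma}[{\cite[\S4.3]{HR}}]\label{integration}
If $f\colon S\times T\to[0,\infty]$ is lower semicomputable, then so is $(\mu,x)\mapsto\int f(u,x)\,\mu(\dee u)$ on $\PM(S)\times T$, uniformly in $f$. If $f$ is bounded and computable, then this map is computable, uniformly in $f$ and a bound. \qed
\end{lemma}

Let $\Psi_S$ be the effective list of finite maxima of the functions $s\mapsto\min\{1,k\max\{0,q-\delta_S(s,s_i)\}\}$, where $k\in\N$, $q$ is rational, and $s_i$ is an ideal point of $S$.

\begin{lemma}\label{kernel}
For a probability kernel $\kappa\colon T\to\PM(S)$ and $D\subseteq T$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is computable on $D$;
\item $x\mapsto\kappa(x)(B)$ is lower semicomputable on $D$, uniformly in the c.e.\ open set $B$;
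\item $x\mapsto\int\psi\,\dee\kappa(x)$ is computable on $D$, uniformly in $\psi\in\Psi_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalence of (1) and (2) is \cite[Lem.~4.7]{AFR}, and (1) implies (3) by Lemma~\ref{integration}. The indicator of a c.e.\ open set is the increasing limit of a computable sequence from $\Psi_S$, so (3) implies (2).
\end{proof}

Taking $\kappa$ constant gives a criterion for a single measure to be computable.

\subsection{Models with Additive Noise}

On $\R^d$, let $|\cdot|$ be the $\ell^1$ norm and $\lambda$ Lebesgue measure, and write $g\lambda$ for the measure with density $g$. A \defn{tent} is a function $x\mapsto\max\{0,q-|x-a|\}$ with $a$ and $q>0$ rational. Normalized tents form an approximate identity. Hence a signed Radon measure is nonnegative on an open set if it gives nonnegative integral to each tent supported there. A \defn{test density} is a rational convex combination of normalized tents. The corresponding measures are dense in $\PM(\R^d)$.

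Throughout, $\rv E$ is a computable random variable in $\R^d$ with distribution $\nu$. A \defn{computable model} is a computable pair $(\rv U,\rv V)$, independent of $\rv E$, with $\rv U$ in $\R^d$ and $\rv V$ in some computable Polish space. Its \defn{observation} is $\rv X:=\rv U+\rv E$. The word ``almost'' refers to $\Pr_{\rv X}$ when applied to a conditional distribution map, and to $\lambda$ when applied to a density.

Write $(g*\nu)(x):=\int g(x-y)\,\nu(\dee y)$. If $g$ is bounded and continuous, or bounded and computable, then so is $g*\nu$. Suppose that $\rv V$ is discrete and that $\Pr\{\rv U\in\cdot\,,\,\rv V=v\}$ has density $g_v$ for each $v$. By Fubini's theorem, $\rv X$ has density $\sum_v g_v*\nu$, and for bounded Borel $\psi$,
\begin{equation}\label{formula}
\CE{\psi(\rv U,\rv V)}=\frac{\sum_v(\psi(\cdot,v)\,g_v)*\nu}{\sum_v g_v*\nu}.
\end{equation}

Our reference prior is the Laplace density $\gamma(u):=2^{-d}e^{-|u|}$. It is symmetric, bounded by $1$, and satisfies $\gamma(u+z)\ge e^{-|z|}\gamma(u)$. The function $\gamma*\nu$ is positive and computable.

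\begin{definition}[Rough noise]
We say that $\nu$ is \defn{rough} when it does not have a bounded almost continuous density.
\end{definition}

\section{Convolution with Rough Noise is Discontinuous}\label{perturb}

In this section we find priors that approach $\gamma\lambda$ weakly, but whose convolutions with a rough noise stay away from $\gamma*\nu$ on finer and finer grids. It will be useful later to leave the prior unchanged near the origin, so we include a cutoff.

Fix a rational $r\ge0$. Let $\theta:=1$ if $r=0$, and otherwise let $\theta(u):=\min\{1,\max\{0,2|u|/r-1\}\}$. Because $\theta(u)=1$ for $|u|\ge r$, we have
\begin{equation}\label{cutoff}
\theta(x-y)+\theta(x'-y)\ge1\qquad\text{for all $y$, whenever }|x-x'|\ge2r.
\end{equation}
For a bounded continuous probability density $G$, define the continuous function
\[
\Lambda[G]:=\bigl(\theta\,(G-\gamma)\bigr)*\nu .
\]
A \defn{cube of level $t$} is an open dyadic cube of side $2^{-t}$. A triple $(I,I',R)$ is \defn{$t$-admissible} when $R\le t$ is a natural number and $I,I'$ are cubes of level $t$ in $\{|x|\le R\}$ at distance at least $2r$. When $r=0$, the cubes may coincide. For each $t$, we can list the finitely many $t$-admissible triples.

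\begin{proposition}\label{ripples}
Let $\nu$ be rough. There are rationals $c>0$ and $C\ge1$, and uniformly computable probability densities $G_t$ with bounds computable from $t$, such that for all $t\in\N$:
\begin{enumerate}
\item[(a)] $\delta_P(G_t\lambda,\gamma\lambda)<2^{-t}$;
\item[(b)] $(G_t*\nu)(x)\le Ce^{|x|}$ for all $x$; and
\item[(c)] $\sup_{I\cup I'}|\Lambda[G_t]|>ce^{-R}$ for every $t$-admissible $(I,I',R)$.
\end{enumerate}
\end{proposition}

The proof divides according to whether $\nu$ has a bounded density.

\subsection{Noise without a Bounded Density}

Here an arbitrarily small mass can produce a spike of height one after convolution. The difficulty is that spikes placed in many cubes might accumulate elsewhere and violate (b). We prevent this by making the perturbation nearly periodic, so that its maxima over different cubes are comparable.

\begin{lemma}
Proposition~\ref{ripples} holds when $\nu$ has no bounded density.
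\end{lemma}
\begin{proof}
Fix $t$, and let $L:=2^{-t}\Z^d$, $Q:=[0,2^{-t}]^d$, and $k:=\sum_{z\in L}e^{-|z|}$. No multiple of $\lambda$ bounds $\nu$, and so there is a tent $\varphi$ with
\[
(\varphi*\nu)(0)>4^{t+1}k\int\varphi\,\dee\lambda .
\]
We can find one by search. The function $\beta(u):=\sum_{z\in L}e^{-|z|}\varphi(u-z)$ is computable and has a computable bound. The real $M:=\max_Q\beta*\nu$ is computable, and
\[
M\ge(\varphi*\nu)(0)>4^{t+1}\int\beta\,\dee\lambda .
\]
Put $b:=\beta/M$ and $m:=\int b\,\dee\lambda<4^{-t-1}$, and let $G_t:=(1-m)\gamma+b$. The total variation distance from $G_t\lambda$ to $\gamma\lambda$ is at most $m$, which gives (a).

Shifting the index in the sum that defines $\beta$ shows that
\begin{equation}\label{harnack}
e^{-|z|}b(u)\le b(u+z)\le e^{|z|}b(u)\qquad(u\in\R^d,\ z\in L).
\end{equation}
Every $x$ lies in $Q+z$ for some $z\in L$ with $|z|\le|x|+d$. As $\max_Q b*\nu=1$, we obtain $(b*\nu)(x)\le e^{|x|+d}$. Thus (b) holds for any $C\ge1+e^d$.

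For (c), choose $x_0\in Q$ with $(b*\nu)(x_0)=1$. The closures of $I$ and $I'$ are $Q+z$ and $Q+z'$, with $z,z'\in L$ of norm at most $R$. Let $x:=x_0+z$ and $x':=x_0+z'$. By \eqref{harnack} and \eqref{cutoff},
\[
((\theta b)*\nu)(x)+((\theta b)*\nu)(x')
\ge e^{-R}\int\bigl(\theta(x-y)+\theta(x'-y)\bigr)\,b(x_0-y)\,\nu(\dee y)\ge e^{-R}.
\]
Now $\Lambda[G_t]\ge(\theta b)*\nu-m$ and $m<e^{-R}/4$. Hence $\Lambda[G_t]>e^{-R}/4$ at $x$ or at $x'$. By continuity, (c) holds with $c=\frac14$.
\end{proof}

\subsection{Noise with a Bounded Density}

In this case (b) is automatic, and the difficulty is to satisfy the requirements in (c) simultaneously. We show that each of them holds on a dense open set of priors near $\gamma\lambda$.

\begin{lemma}
Proposition~\ref{ripples} holds when $\nu$ has a bounded Borel density $p$ that is not almost continuous.
\end{lemma}
\begin{proof}
For bounded Borel $q$, let $q^*(x):=\inf_{\delta>0}\esssup_{|y-x|<\delta}q(y)$. This function is upper semicontinuous, and $q\le q^*$ a.e. If both $p^*=p$ and $(-p)^*=-p$ held a.e., then $p$ would be almost continuous. So we may choose $q\in\{p,-p\}$ and a rational $c$ with
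\[
0<4c<\int\gamma\,(q^*-q)\,\dee\lambda .
\]
For $\mu\in\PM(\R^d)$, define
\begin{align*}
F_\mu(x)&:=\int\theta(u)\,q(x-u)\,\mu(\dee u)-\int\theta(u)\,q(x-u)\,\gamma(u)\,\dee u,\\
F^*_\mu(x)&:=\int\theta(u)\,q^*(x-u)\,\mu(\dee u)-\int\theta(u)\,q(x-u)\,\gamma(u)\,\dee u .
\end{align*}
Note that $F_{G\lambda}=\pm\Lambda[G]$. For a cube $I$, let $s_I(\mu):=\esssup_I F_\mu$, and let $a_I(\mu)$ be the average of $F^*_\mu$ over $I$.

The convolution of a bounded function with an integrable one is bounded and continuous. By Fubini's theorem, the averages of $F_\mu$ and $F^*_\mu$ over a fixed set of finite positive measure therefore depend continuously on $\mu$. Thus $a_I$ is continuous. Also $s_I$, being a supremum of such averages, is lower semicontinuous. Hence for $\varepsilon>0$ the set
\[
\mathcal O_{I,\varepsilon}:=\{\mu: s_I(\mu)>a_I(\mu)-\varepsilon\}
\]
is open.

We claim that it is dense. It suffices to approximate a finitely supported $\mu=\sum_i w_i\delta_{u_i}$. Choose $x_0\in I$ with $F^*_\mu(x_0)\ge a_I(\mu)$. For $\eta>0$, the definition of $q^*$ shows that each set
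\[
B_i:=\{u:|u-u_i|<\eta\ \text{ and }\ q(x_0-u)>q^*(x_0-u_i)-\eta\}
\]
has positive measure. Obtain $\mu_\eta$ from $\mu$ by spreading each mass $w_i$ uniformly over $B_i$. Then $F_{\mu_\eta}$ is continuous, so $s_I(\mu_\eta)\ge F_{\mu_\eta}(x_0)$. As $\eta\to0$ we have $\mu_\eta\to\mu$. Because $\theta$ is continuous and nonnegative,
\[
\liminf_{\eta\to0}F_{\mu_\eta}(x_0)\ge F^*_\mu(x_0)\ge a_I(\mu)=\lim_{\eta\to0}a_I(\mu_\eta).
\]
So $\mu_\eta\in\mathcal O_{I,\varepsilon}$ for small $\eta$, proving the claim.

Now fix $t$. For $t$-admissible $(I,I',R)$ and points $x\in I$, $x'\in I'$, inequality \eqref{cutoff} gives
\begin{align*}
F^*_{\gamma\lambda}(x)+F^*_{\gamma\lambda}(x')
&=\int\bigl((\theta\gamma)(x-y)+(\theta\gamma)(x'-y)\bigr)(q^*-q)(y)\,\dee y\\
&\ge e^{-R}\int\gamma\,(q^*-q)\,\dee\lambda>4ce^{-R}.
\end{align*}
Consider the set of $\mu$ such that $\delta_P(\mu,\gamma\lambda)<2^{-t}$ and $a_I(\mu)+a_{I'}(\mu)>4ce^{-R}$ for all $t$-admissible triples. It is open and contains $\gamma\lambda$. Intersect it with the finitely many dense open sets $\mathcal O_{I,ce^{-t}}$ for cubes $I$ occurring in these triples. The result is nonempty and open, and so contains $G\lambda$ for some test density $G$. For every $t$-admissible triple,
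\[
s_I(G\lambda)+s_{I'}(G\lambda)>4ce^{-R}-2ce^{-t}\ge2ce^{-R}.
\]
Thus $G$ satisfies (a) and (c).

Both conditions are semidecidable for test densities, because $\Lambda[G]$ is computable uniformly in $G$. So we can find $G_t$ by search. Finally, (b) holds for any $C\ge\sup p$.
\end{proof}

\section{Noncomputable Everywhere Continuous Posteriors}

\subsection{Rough Noise}

Let $\nu$ be rough, fix $r$, and take $c$, $C$, and $G_t$ from Proposition~\ref{ripples}. Put $G_\infty:=\gamma$, which also satisfies (b). Let $h(n)\in\N\cup\{\infty\}$ be the halting time of the $n$th Turing machine $M_n$, so that $\zj=\{n:h(n)<\infty\}$. Let $w_n$ be the probability weights proportional to $2^{-n^2}$, and set
\[
G:=\sum_{n\in\N}w_n\,G_{h(n)} .
\]
Define a model $(\rv U,\rv V)$, with $\rv V$ in $\{0,1\}$, by the densities
\begin{equation}\label{model}
g_0:=\gamma/k\quad\text{and}\quad g_1:=\theta G/k,\qquad\text{where }k:=1+\int\theta G\,\dee\lambda .
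\end{equation}
The observation has density $H/k$, where $H:=(\gamma+\theta G)*\nu>0$. In particular, $\Pr_{\rv X}$ and $\lambda$ have the same null sets.

\begin{lemma}\label{modelcomp}
The model \eqref{model} is computable.
\end{lemma}
\begin{proof}
To approximate $G_{h(n)}\lambda$ within $2^{-s}$, run $M_n$ for $s$ steps. If it halts, we know $G_{h(n)}$. If not, then $\gamma\lambda$ is close enough, by (a). Hence $G\lambda$ is computable, and the result follows from Lemmas~\ref{integration} and~\ref{kernel}.
\end{proof}

\begin{lemma}\label{modelcont}
The function $H$ is continuous, and $\CP{(\rv U,\rv V)}$ has an everywhere continuous version.
\end{lemma}
\begin{proof}
Let $\psi\colon\R^d\to[0,1]$ be continuous. Each function $(\psi\theta G_{h(n)})*\nu$ is continuous, and is at most $Ce^{|x|}$ at $x$ by (b). Thus the series for $(\psi\theta G)*\nu$ converges locally uniformly. So the numerator and the positive denominator in \eqref{formula} are continuous.
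\end{proof}

\begin{proposition}\label{decode}
Let $O,O'\subseteq\R^d$ be nonempty open sets at distance at least $2r$. If $H$ is $A$-computable on a set $D$ containing $\lambda$-almost all of $O\cup O'$, then $A\ge_{\mathrm T}\zj$.
\end{proposition}
\begin{proof}
We may assume that $O$ and $O'$ are rational boxes in $\{|x|\le R\}$, where $R\in\N$, and that $D\subseteq O\cup O'$. By (b), we have $|\Lambda[G_t]|\le Ce^R$ on $O\cup O'$ for all $t$. Let $\varepsilon:=ce^{-R}/2$, and choose $n_0$ such that
\begin{equation}\label{tail}
Ce^R\sum_{m>n}w_m<\varepsilon w_n\qquad\text{for all }n\ge n_0 .
\end{equation}
Consider the continuous functions
\[
H_n:=\sum_{m\ge n}w_m\Lambda[G_{h(m)}]=H-(\gamma+\theta\gamma)*\nu-\sum_{m<n}w_m\Lambda[G_{h(m)}].
\]
We compute $h$ from $A$ by recursion, with the values below $n_0$ built into the program.

Let $n\ge n_0$, and suppose that $h(m)$ is known for all $m<n$. Then we have a program computing $H_n$ on $D$ from $A$. So we can $A$-enumerate an open set $W$ with
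\[
W\cap D=\{x\in D:|H_n(x)|<\varepsilon w_n\}.
\]
Run $M_n$. In parallel, search for $s\ge R$ and cubes $J\subseteq O$ and $J'\subseteq O'$ of level $s$ whose closures lie in $W$.

One of the two processes terminates. Indeed, if $h(n)=\infty$, then $\Lambda[G_{h(n)}]=0$, and so $W\supseteq D$ by \eqref{tail}. In that case $W$ meets both $O$ and $O'$, and the search succeeds.

If $M_n$ halts, we know $h(n)$. Suppose instead that the search succeeds. As $D$ is dense in $J\cup J'$, we have $|H_n|\le\varepsilon w_n$ throughout $J\cup J'$. By \eqref{tail},
\[
|\Lambda[G_{h(n)}]|\le2\varepsilon=ce^{-R}\qquad\text{on }J\cup J'.
\]
If $s\le h(n)<\infty$, then subcubes of $J$ and $J'$ of level $h(n)$ would contradict (c). Therefore $h(n)<s$ or $h(n)=\infty$, and running $M_n$ for $s$ steps determines $h(n)$.
\end{proof}

\begin{theorem}\label{roughthm}
For every rough computable noise, there is a computable model $(\rv U,\rv V)$, with $\rv U$ absolutely continuous and $\rv V$ in $\{0,1\}$, such that:
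\begin{enumerate}
\item $\rv X$ has a positive continuous density, and $\CP{(\rv U,\rv V)}$ has an everywhere continuous version;
\item if $\CP{\rv V}$ is almost $A$-computable, then $A\ge_{\mathrm T}\zj$; and
\item if $\rv E$ is not a.s.\ constant and $\CP{\rv U}$ is almost $A$-computable, then $A\ge_{\mathrm T}\zj$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\rv E$ is constant, let $r=0$. Otherwise choose distinct $y,y'\in\supp\nu$ and a rational $r$ with $0<3r\le|y-y'|$. Take the model \eqref{model}. It is computable and satisfies (1), by Lemmas~\ref{modelcomp} and~\ref{modelcont}.

By \eqref{formula}, we have $\CP{\rv V=0}=(\gamma*\nu)/H$. The numerator is positive and computable, so $H$ is $A$-computable wherever this quotient is. Proposition~\ref{decode} gives (2).

For (3), let $\psi(u):=\max\{0,r/2-|u|\}$. Then $\psi\theta=0$, and so
\[
\CE{\psi(\rv U)}=\frac{(\psi\gamma)*\nu}{H}.
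\]
The numerator is computable, and is positive on the open balls of radius $r/2$ about $y$ and $y'$. These balls are at distance at least $2r$, so Proposition~\ref{decode} applies again.
\end{proof}

\begin{remark}
If (3) is not required, we may always take $r=0$ and $O=O'$. Then the halting set is needed to compute $\CP{\rv V}$ almost everywhere on any nonempty open set.
\end{remark}

\subsection{Noise that Preserves High Frequencies}

Bauwens's conclusion about individual values \cite{Bauwens} extends to all noise whose characteristic function does not vanish at infinity. This includes the Cantor distribution and every noise with an atom.

\begin{proposition}\label{pointwise}
Suppose that $\limsup_{|\xi|\to\infty}\bigl|\int e^{-i\xi\cdot y}\,\nu(\dee y)\bigr|>0$. Then there is a computable model, with $\rv U$ of density $\gamma$ and $\rv V$ discrete, such that $\CP{\rv V}$ has an everywhere continuous version $\kappa$ and, for every $x$, every representation of $\kappa(x)$ computes $\zj$.
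\end{proposition}
\begin{proof}
By weak compactness, there are $\xi_k$ with $|\xi_k|\to\infty$ such that the functions $y\mapsto e^{-i\xi_k\cdot y}$ converge weakly in $L^2(\nu)$ to some $\chi\ne0$. Fix a rational $c$ with $0<c<\int\gamma|\chi|^2\,\dee\nu$, and let $Y_\eta(x):=\int\gamma(x-y)e^{-i\eta\cdot y}\,\nu(\dee y)$. Then
\[
\lim_{k\to\infty}\lim_{j\to\infty}Y_{\xi_j-\xi_k}(x)=\int\gamma(x-y)|\chi(y)|^2\,\nu(\dee y)>ce^{-|x|}.
\]
Both limits are locally uniform, as all of these functions are $1$-Lipschitz. So for each $t$ we can find, by search, a rational $\eta_t$ such that $|\eta_t|>2^t$ and $|Y_{\eta_t}(x)|>ce^{-|x|}$ for all $|x|\le t$.

For $n\in\N$ and $j\in\{0,1,2,3\}$, let
\[
g_{n,j}(u):=2^{-n-3}\gamma(u)\bigl(1+\operatorname{Re}(i^je^{i\eta_{h(n)}\cdot u})\bigr),
\]
omitting the oscillating term when $h(n)=\infty$. These densities sum to $\gamma$. For bounded Lipschitz $\psi$, integration by parts gives $\int\psi(u)\gamma(u)e^{i\eta\cdot u}\,\dee u=O(1/|\eta|)$ with a computable constant. Hence the model is computable, as in Lemma~\ref{modelcomp}.

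By \eqref{formula}, a continuous version is given by
\[
\kappa(x)\{(n,j)\}=2^{-n-3}\bigl(1+\operatorname{Re}(i^jz_n(x))\bigr),
\]
where $z_n=0$ if $h(n)=\infty$, and otherwise $z_n(x)=e^{i\eta_{h(n)}\cdot x}\,Y_{\eta_{h(n)}}(x)/(\gamma*\nu)(x)$. From $\kappa(x)$ we can compute $|z_n(x)|$. Fix an integer $R\ge|x|$. If $M_n$ does not halt within $R$ steps, then $|z_n(x)|$ is zero when $h(n)=\infty$ and exceeds $ce^{-R}$ otherwise. This decides whether $n\in\zj$.
\end{proof}

\section{Noncomputable Almost-Continuous Posteriors}

It remains to treat noise that is not rough. Here a prior with one atom exposes the density of the noise.

\begin{proposition}\label{atom}
Suppose that $\nu$ has a bounded almost continuous density $p$. Let $\rv V$ be a fair bit, let $\rv U$ have density $\gamma$ when $\rv V=0$, and let $\rv U=0$ when $\rv V=1$. Then $\CP{(\rv U,\rv V)}$ is almost continuous. If $\CP{\rv V}$ or $\CP{\rv U}$ is almost $A$-computable, then so is $p$.
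\end{proposition}
\begin{proof}
The observation has the positive density $(\gamma*\nu+p)/2$, and
\[
\CE{\psi(\rv U,\rv V)}=\frac{(\psi(\cdot,0)\gamma)*\nu+\psi(0,1)\,p}{\gamma*\nu+p}.
\]
For bounded continuous $\psi$, this is continuous on any set on which $p$ is. For $\psi(u,v)=1-v$, and for $\psi(u,v)=\min\{1,|u|\}$, we have $\psi(0,1)=0$, and the numerator is positive and computable. In either case we can solve for $p$.
\end{proof}

We can now state our central result. Its first part is proved in Section~\ref{bayessec}.

\begin{theorem}\label{main}
Let $\rv E$ be a computable random variable in $\R^d$.
\begin{enumerate}
\item If $\rv E$ has a bounded almost computable density, then $\CP{(\rv U,\rv V)}$ is almost computable for every computable model.
\item Otherwise, there is a computable model, with $\rv V$ in $\{0,1\}$, such that $\CP{\rv V}$ is almost continuous but not almost computable. Unless $\rv E$ is a.s.\ constant, $\CP{\rv U}$ is also almost continuous but not almost computable.
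\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Corollary~\ref{noisepos}, applied with $(\rv U,\rv V)$ in place of $\rv V$. Part (2) follows from Theorem~\ref{roughthm} if the noise is rough, and from Proposition~\ref{atom} if it is not.
\end{proof}

Taking $d=1$ and $\rv E=0$, and applying a computable homeomorphism $\R\to(0,1)$ to $\rv X$, we recover \cite[Thm.~7.6]{AFR}.

The models in Theorem~\ref{main}(2) are as hard to condition as the noise permits. To see this we need the following upper bound, which adapts the one in \cite{AFRdis} to almost continuous maps.

\begin{lemma}\label{upper}
If a computable model has an almost continuous map $\CP{\rv V}$, then this map is almost $\zj$-computable.
\end{lemma}
\begin{proof}
Let the map be continuous on a measure one set $D\subseteq\supp\Pr_{\rv X}$, and let $f:=\CE{\psi(\rv V)}$ for a computable $[0,1]$-valued $\psi$. For an ideal ball $B$ and a rational $q$, we have $f\ge q$ a.e.\ on $B$ if and only if $\Ex[(\psi(\rv V)-q)\varphi(\rv X)]\ge0$ for all tents $\varphi$ supported in $B$. This condition is co-c.e., so $\zj$ decides it. For $x\in D$, continuity shows that $f(x)>q'$ if and only if $x$ lies in such a ball for some $q>q'$. Thus $f$ is lower semicomputable on $D$ relative to $\zj$, uniformly in $\psi$. Apply this to $1-\psi$ as well, and use Lemma~\ref{kernel}.
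\end{proof}

\begin{corollary}\label{oracles}
For a computable noise $\rv E$ and an oracle $A$, the following are equivalent:
\begin{enumerate}
\item for every computable model, if $\CP{\rv V}$ is almost continuous, then it is almost $A$-computable;
\item either $A\ge_{\mathrm T}\zj$, or $\rv E$ has a bounded almost $A$-computable density.
\end{enumerate}
Moreover, a single model, depending only on $\rv E$, refutes (1) for every $A$ that fails (2).
\end{corollary}
\begin{proof}
Lemma~\ref{upper} and Corollary~\ref{noisepos} show that (2) implies (1). The single model is that of Theorem~\ref{roughthm} or Proposition~\ref{atom}.
\end{proof}

\begin{remark}
Every c.e.\ set $B$ is the least sufficient oracle for some noise. On $[n,n+1)$, for $n\in\N$, let $p(x):=2^{-n-1}(1+\cos2\pi tx)$ if $n$ enters $B$ at stage $t\ge1$, and $p(x):=2^{-n-1}$ if $n\notin B$. The measure $p\lambda$ is computable, and $p$ is almost $B$-computable. Conversely, if $p$ is almost $A$-computable, then $A$ computes the reals $4^{n+1}\int_n^{n+1}p^2\,\dee\lambda\in\{1,\frac32\}$, and hence computes $B$.
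\end{remark}

\section{Almost Continuity Cannot Be Improved}

The conditional distributions in Theorem~\ref{main}(2) are everywhere continuous when the noise is rough or has a bounded continuous density. One might hope to achieve this for all noise in the range of the theorem. We show that this is impossible, using a density whose jumps force any model with an atom to have a constant or discontinuous conditional distribution.

Let $d=1$, and let $(W^n_j)_{j\in\N}$, for $n\in\N$, effectively list all uniformly c.e.\ sequences of open subsets of $\R$. If $W^n_n$ misses $(0,1)$, let $b_n:=0$. Otherwise, let $s$ be the stage at which an interval in the intersection first appears. In this case let $b_n$ be a triangular spike of height $2^{1-n}$, supported on a rational subinterval of length at most $2^{-n-s-2}$. Writing $\{\cdot\}$ for the fractional part, define
\[
p_1(x):=\gamma(x)\Bigl(1+\sum_{m\ge1}2^{-m}\{\pi^mx\}\Bigr),\qquad p_2:=\sum_{n\in\N}b_n,\qquad p:=k\,(p_1+p_2),
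\]
where $k$ is the normalizing constant. Both $p_1$ and $p_2$ can be effectively approximated in $L^1(\lambda)$, so $k$ and $p\lambda$ are computable. The density $p$ is bounded, positive, and right-continuous with left limits. The function $p_2$ is continuous, with total variation at most $8$.

\begin{proposition}\label{sharp}
The density $p$ is not almost computable. However, for noise with density $p$ and any computable model, an everywhere continuous version of $\CP{\rv V}$ is necessarily computable.
\end{proposition}
\begin{proof}
The function $p_1$ is computable off a countable set. So if $p$ were almost computable, then $p_2$ would be too. Then for some $n$, each $W^n_j$ would agree a.e.\ with $\{p_2<2^{-j}\}$. As $p_2$ vanishes on at least half of $(0,1)$, the set $W^n_n$ would meet $(0,1)$. But then $p_2\ge b_n>2^{-n}$ on an interval inside $W^n_n$, a contradiction.

Now suppose that $\kappa$ is an everywhere continuous version of $\CP{\rv V}$. For computable $[0,1]$-valued $\psi$, let
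\[
f_\psi(x):=\int\psi\,\dee\kappa(x)\qquad\text{and}\qquad N_\psi(x):=\Ex[\psi(\rv V)\,p(x-\rv U)].
\]
By Bayes' rule, $N_\psi=f_\psi N_1$ a.e. Both sides are right-continuous, so they agree everywhere. Note that $N_1>0$.

First suppose that $\rv U$ has no atoms. Then $\omega(\delta):=\sup_a\Pr\{\rv U\in[a,a+\delta]\}$ tends to zero with $\delta$. It does so effectively: probabilities of closed intervals and rays are upper semicomputable, so we can search for a finite overlapping cover of $\R$ by ones of small probability. If $g$ is right-continuous with total variation $v$, then Fubini's theorem gives
\[
\bigl|\Ex\bigl[\psi(\rv V)\bigl(g(x+\delta-\rv U)-g(x-\rv U)\bigr)\bigr]\bigr|\le v\,\omega(\delta).
\]
Truncating the series for $p_1$ approximates $p$ uniformly, at a known rate, by such functions $g$ with known bounds on $v$. Hence $N_\psi$ has a computable modulus of uniform continuity. Its integrals against tents, $\int\varphi N_\psi\,\dee\lambda=\Ex[\psi(\rv V)\varphi(\rv X)]$, are also computable. So $N_\psi$ and $f_\psi$ are computable, uniformly in $\psi$, and thus $\kappa$ is computable.

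Next suppose that $\rv U$ has an atom at $a$. The jumps of $p$ are
\[
J(y):=p(y-)-p(y)=k\gamma(y)\sum_{m\ge1}2^{-m}\,\mathbf 1[y\in\pi^{-m}\Z]\ge0 .
\]
Comparing jumps in the identity $N_\psi=f_\psi N_1$ yields
\begin{equation}\label{jumps}
\Ex[\psi(\rv V)J(x-\rv U)]=f_\psi(x)\,\Ex[J(x-\rv U)]\qquad\text{for all }x.
\end{equation}
Fix a bounded open interval $I$. Let $P_m:=I\cap(a+\pi^{-m}\Z)$ and $\Gamma_m(u):=\sum_{x\in P_m}J(x-u)$. Because $\pi$ is transcendental, the groups $\pi^{-m}\Z$ meet pairwise only in $0$. Hence $P_m$ contains at most one point of $u+\pi^{-m'}\Z$ when $m'\ne m$, and so
\[
\Gamma_m(u)\le k\bigl(1+2^{-m}|P_m|\,\mathbf 1[u-a\in\pi^{-m}\Z]\bigr),
\qquad
\Gamma_m(a)\ge k\,2^{-m}|P_m|\inf_{I-a}\gamma .
\]
Since $\pi>2$, we have $2^{-m}|P_m|\to\infty$. For $u\ne a$, the indicator is nonzero for at most one $m$. Therefore $\Gamma_m(u)/\Gamma_m(a)\to\mathbf 1[u=a]$ boundedly.

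Sum \eqref{jumps} over $x\in P_m$, divide by $\Gamma_m(a)$, and let $m\to\infty$. This gives
\[
\inf_I f_\psi\le\Ex[\psi(\rv V)\mid\rv U=a]\le\sup_I f_\psi .
\]
As $I$ is arbitrary and $f_\psi$ is continuous, $f_\psi$ is constant. So $\kappa$ is constantly equal to the computable measure $\Pr_{\rv V}$.
\end{proof}

\section{Positive Results and Their Converses}\label{positive}

\subsection{Bounded Likelihoods}\label{bayessec}

We now allow general observation mechanisms. A \defn{channel} is a computable map $K\colon S\to\PM(T)$. Given a pair $(\rv U,\rv V)$ in $S\times S'$ with distribution $\rho$, not necessarily computable, the observation $\rv X$ has conditional distribution $K(\rv U)$ given the pair. For $\sigma\in\PM(S)$, write $\sigma K:=\int K(u)\,\sigma(\dee u)$.

\begin{definition}[Effective likelihood]
An \defn{effective likelihood} for $K$ consists of a $\sigma$-finite measure $m$ on $T$ and a Borel function $\ell\colon S\times T\to[0,1]$ that is computable on a Borel set $D$, such that for every $u\in S$, we have $K(u)=\ell(u,\cdot)\,m$ and $(u,x)\in D$ for $m$-a.e.\ $x$.
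\end{definition}

\begin{definition}[Conditioning algorithm]
A \defn{conditioning algorithm} for $K$ and $S'$ is a Borel map $\Phi\colon\PM(S\times S')\times T\to\PM(S')$ that is computable on a Borel set $D$, such that for every $\rho$, the map $\Phi(\rho,\cdot)$ is a version of $\CP{\rv V}$ and $(\rho,x)\in D$ for $\Pr_{\rv X}$-a.e.\ $x$.
\end{definition}

The next result is a mild extension of \cite[Prop.~9.4]{AFR}, in which the exceptional set of observations may depend on $u$.

\begin{proposition}\label{bayes}
A channel with an effective likelihood has a conditioning algorithm for every $S'$.
\end{proposition}
\begin{proof}
Let $Z(\rho,x):=\int\ell(u,x)\,\rho(\dee u,\dee v)$, which is an $m$-density of $\rv X$. By Bayes' rule, we may take
\[
\Phi(\rho,x)(B):=\frac{1}{Z(\rho,x)}\int\mathbf 1_B(v)\,\ell(u,x)\,\rho(\dee u,\dee v)
\]
where $Z(\rho,x)>0$, and a fixed measure elsewhere. Let $D'$ be the Borel set of $(\rho,x)$ such that $Z(\rho,x)>0$ and $(u,x)\in D$ for $\rho$-a.e.\ $(u,v)$. By Fubini's theorem, for each $\rho$ this holds for $\Pr_{\rv X}$-a.e.\ $x$.

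A witness to the computability of $\ell$ yields a lower semicomputable $\ell_-$ and an upper semicomputable $\ell_+$, both from $S\times T$ to $[0,1]$, that agree with $\ell$ on $D$. On $D'$ we may use $\ell_-$ in the numerator and $\ell_+$ in the denominator. By Lemma~\ref{integration}, $\Phi(\rho,x)(B)$ is then lower semicomputable on $D'$, uniformly in the c.e.\ open set $B$. Lemma~\ref{kernel} completes the proof.
\end{proof}

\begin{corollary}\label{noisepos}
If $\rv E$ has a bounded almost $A$-computable density, then $\CP{\rv V}$ is almost $A$-computable for every computable model.
\end{corollary}
\begin{proof}
Let $M\in\N$ bound the density $p$. Apply Proposition~\ref{bayes}, relativized to $A$, with $\ell(u,x):=p(x-u)/M$ and $m:=M\lambda$.
\end{proof}

\subsection{General Channels}

The hypothesis of Proposition~\ref{bayes} is also necessary. In particular, a conditioning algorithm forces the channel to be dominated.

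\begin{theorem}\label{converse}
A channel has a conditioning algorithm for $S'=\{0,1\}$ if and only if it has an effective likelihood.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{bayes}. For the other, let $\Phi$ be a conditioning algorithm, computable on $D$, and write $f(\rho,x):=\Phi(\rho,x)\{1\}$.

We first show that for each $\sigma\in\PM(S)$ there are ideal balls $B_k$, covering $\sigma K$-almost all of $T$, and rationals $\varepsilon_k\in(0,1)$, such that
\begin{equation}\label{local}
\varepsilon_k\,K(u)(B)\le\sigma K(B)\qquad\text{for all $u\in S$ and all Borel $B\subseteq B_k$.}
\end{equation}
Let $W$ be a c.e.\ open set that agrees with $\{f<\frac12\}$ on $D$, and let $\rho_0:=\sigma\otimes\delta_0$. As $f(\rho_0,\cdot)=0$ a.e., the section of $W$ at $\rho_0$ has $\sigma K$-measure one. Write it as a union of balls $B_k$ such that $\{\rho:\delta_P(\rho,\rho_0)\le\varepsilon_k\}\times B_k\subseteq W$. If $\sigma$ is computable, this can be done effectively. For $\rho:=(1-\varepsilon_k)\rho_0+\varepsilon_k\delta_{(u,1)}$, we have $f(\rho,\cdot)<\frac12$ a.e.\ on $B_k$. Hence $\Pr\{\rv V=1,\rv X\in B\}\le\Pr\{\rv V=0,\rv X\in B\}$ under $\rho$, which gives \eqref{local}.

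Let $\sigma_0:=\sum_i2^{-i-1}\delta_{s_i}$, where the $s_i$ are the ideal points of $S$, and put $m_0:=\sigma_0K$. We next show that $K(u)\ll m_0$ for every $u$. Let $N$ be $m_0$-null, and apply \eqref{local} with $\sigma=\delta_u$. For open $B\subseteq B_k$,
\[
\varepsilon_k\,K(s_i)(B)=\varepsilon_k\,K(s_i)(B\setminus N)\le K(u)(B\setminus N).
\]
Letting $s_i\to u$, the portmanteau theorem gives $\varepsilon_kK(u)(B)\le K(u)(B\setminus N)$. By outer regularity this extends to all Borel $B\subseteq B_k$. So $K(u)(N\cap B_k)=0$ for all $k$, and hence $K(u)(N)=0$.

Now let $\rho_u:=\frac12\sigma_0\otimes\delta_0+\frac12\delta_{(u,1)}$. Under $\rho_u$, the distribution of $\rv X$ has the same null sets as $m_0$, and
\[
p(u,x):=\frac{f(\rho_u,x)}{1-f(\rho_u,x)}
\]
is an $m_0$-density of $K(u)$. This function is computable on the Borel set $D'$ of $(u,x)$ with $(\rho_u,x)\in D$ and $f(\rho_u,x)<1$. Each $u$-section of $D'$ has $m_0$-measure one.

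Finally, apply \eqref{local} effectively with $\sigma=\sigma_0$. Choose uniformly computable $\varphi_k\colon T\to[0,1]$ that are positive exactly on $B_k$, and let $\eta:=\sum_k2^{-k-1}\varepsilon_k\varphi_k$. Then $\eta$ is computable and positive $m_0$-a.e. By \eqref{local}, for each $u$ we have $\eta\,p(u,\cdot)\le1$ $m_0$-a.e. So $m:=\eta^{-1}m_0$ and $\ell:=\min\{1,\eta p\}$, extended by zero off $D'$, form an effective likelihood.
\end{proof}

By Theorem~\ref{main} and the proof of Corollary~\ref{noisepos}, if additive noise allows each computable model to be conditioned, then one algorithm conditions all models. This does not extend to arbitrary channels.

\begin{proposition}\label{channelex}
There is a channel with no effective likelihood for which $\CP{\rv V}$ has a computable version whenever $(\rv U,\rv V)$ is computable.
\end{proposition}
\begin{proof}
Let $A_0,A_1$ be disjoint, computably inseparable c.e.\ sets. Let $\mathcal C$ be the set of $u\in\{0,1\}^\N$ such that $u_n=i$ whenever $n\in A_i$. By an argument of Jockusch and Soare \cite{JS}, $\mathcal C$ is null for every computable probability measure. Indeed, otherwise $\mathcal C$ has conditional probability greater than $\frac23$ in some cylinder. We could then separate $A_0$ from $A_1$ by finding, for each $n$, a value of $u_n$ with conditional probability greater than $\frac13$.

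Let $\tau(u)$ be the least $t\ge1$ such that some $n<t$ enters $A_{1-u_n}$ within $t$ steps. Then $\tau(u)=\infty$ exactly on $\mathcal C$, and the sets $\{\tau=t\}$ are clopen, uniformly computably in $t<\infty$. Let $K(u)$ have density $1+\frac12\cos2\pi\tau(u)x$ on $[0,1]$, with the cosine omitted on $\mathcal C$. Its distribution function is within $1/\tau(u)$ of the uniform one, so $K$ is computable.

For a computable pair $(\rv U,\rv V)$, the probabilities $\Pr\{\tau(\rv U)>t\}$ are computable and decrease to zero, and hence do so effectively. Splitting the numerator and denominator of Bayes' rule according to $\tau(\rv U)$ thus gives series that converge uniformly and effectively. The denominator is at least $\frac12$, so $\CP{\rv V}$ has a computable version.

Suppose that $(m,\ell)$ were an effective likelihood. Choose $u\in\mathcal C$ and computable points $u^j\to u$; these lie outside $\mathcal C$. Then $\ell(u^j,\cdot)\to\ell(u,\cdot)$ $m$-a.e., so $K(u^j)\to K(u)$ in total variation by Scheff\'e's lemma. But the $L^1$ distance between their densities is always $1/\pi$.
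\end{proof}

We do not have a characterization of the general channels under which each computable model can be conditioned separately.

\subsection{Computability in the Mean}

We return to additive noise. A function on $\R^d$ is \defn{$L^1(\mu)$-computable} when it is an effective limit in $L^1(\mu)$ of rational linear combinations of tents. We call $\CP{\rv V}$ \defn{$L^1$-computable} when $\CE{\psi(\rv V)}$ is $L^1(\Pr_{\rv X})$-computable, uniformly in the computable $[0,1]$-valued function $\psi$. This can fail for exact observations \cite[Prop.~7.8]{AFR}. The threshold for this weaker notion is different; here we make no claim about continuity.

\begin{theorem}\label{L1}
The map $\CP{\rv V}$ is $L^1$-computable for every computable model if and only if $\rv E$ has an $L^1(\lambda)$-computable density.
\end{theorem}
\begin{proof}
Write $\|\cdot\|$ for the $L^1(\lambda)$ norm. Suppose that $\rv E$ has such a density $p$. Choose positive, uniformly computable functions $p_k$, with computable bounds, such that $\|p-p_k\|\le2^{-k}$. Let $N(x):=\Ex[\psi(\rv V)p(x-\rv U)]$ and $Z(x):=\Ex[p(x-\rv U)]$, and define $N_k$ and $Z_k$ likewise from $p_k$. The functions $f_k:=N_k/Z_k$ are uniformly computable and $[0,1]$-valued, and
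\[
\int|N/Z-f_k|\,\dee\Pr_{\rv X}=\|N-f_kZ\|\le\|N-N_k\|+\|Z-Z_k\|\le2^{1-k}.
\]
This proves one direction.

For the converse, we first show that the singular part of $\nu$ has mass $s=0$. Let $\mu_\infty:=\gamma\lambda$, and let $\mu_t$ be uniformly computable, finitely supported measures with $\delta_P(\mu_t,\mu_\infty)<2^{-t}$. With probability $\frac12$, let $\rv V=-1$ and draw $\rv U$ from $\mu_\infty$. With probability $2^{-n-2}$, let $\rv V=n$ and draw $\rv U$ from $\mu_{h(n)}$. This model is computable. The function
\[
2^{n+2}\,\CP{\rv V=n}-2\,\CP{\rv V=-1}
\]
is the density of $(\mu_{h(n)}-\mu_\infty)*\nu$ with respect to $\Pr_{\rv X}$. By hypothesis, its $L^1(\Pr_{\rv X})$ norm is computable uniformly in $n$. The norm is zero if $h(n)=\infty$. Otherwise it is at least $s$, because $\mu_{h(n)}*\nu$ has singular part of mass $s$ while $\mu_\infty*\nu\ll\lambda$. As $\zj$ is not computable, $s=0$.

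So $\nu$ has a density $p$. Let $q:=\gamma*\nu$. In the model described in Proposition~\ref{atom}, we have $f:=\CP{\rv V=1}=p/(p+q)$. By hypothesis, there are uniformly computable $f_k\colon\R^d\to[0,1]$ with $\|(f_k-f)(p+q)\|\le4^{-k}$. Define
\[
p_k:=\frac{f_k\,q}{1-f_k+2^{-k}} .
\]
These functions are uniformly $L^1(\lambda)$-computable, as they are computable and bounded by $2^kq$. We have
\[
(1-f_k+2^{-k})(p_k-p)=(f_k-f)(p+q)-2^{-k}p,
\]
so $\|(p_k-p)^+\|\le2^{-k}$. Therefore
\[
\|p_k-p\|=2\|(p_k-p)^+\|+1-\|p_k\|\le2^{1-k}+1-\|p_k\|.
\]
The right-hand side is computable. It tends to zero: $f_k\to f$ a.e., so $p_k\to p$ a.e., and Fatou's lemma gives $\liminf\|p_k\|\ge1$. Hence we can find a $p_k$ within any prescribed distance of $p$.
\end{proof}

For example, the square of a standard Gaussian has an unbounded but $L^1(\lambda)$-computable density. Under this noise every computable model can be conditioned in the mean. Yet by Theorem~\ref{roughthm}, some computable prior has an everywhere continuous posterior that cannot be computed on a measure one set without solving the halting problem.

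\end{document}
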